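\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DM}{\mathrm{DM}_{\et}}
\newcommand{\DMone}{\mathrm{DM}^{1}_{\et}}
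\newcommand{\DMind}{\mathrm{DM}^{\mathrm{ind}1}_{\et}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator*{\colim}{colim}

\title{Integral étale $1$-motives and isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Ruimy showed that the motivic t-structure restricts to étale $1$-motives with integral coefficients when the base is a $\Q$-scheme or a Dedekind scheme. We give a shorter proof, which works over every noetherian scheme of finite dimension. Like the original one, it starts from the case of rational coefficients and from the rigidity theorem. The rest is an isogeny argument: modulo $1$-motives, the truncation of a $1$-motive is both uniquely divisible and killed by an integer.
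\end{abstract}

\section*{Introduction}

Étale motives \cite{Ayo,CD} are expected to carry a t-structure whose heart is the category of mixed motivic sheaves. The question is accessible for $1$-motives, that is, for the subcategory generated by the motives of curves. Over a perfect field, Orgogozo \cite{Org} and Barbieri-Viale and Kahn \cite{BVK} described this subcategory in terms of Deligne's $1$-motives \cite{Del}. Over a base, the case of rational coefficients is due to Pepin Lehalleur; Vaish had obtained the existence statement by another method.

\begin{theorem*}(\cite{PL1,PL2,Vai})
Let $S$ be an excellent noetherian scheme of finite dimension with resolution of singularities by alterations. The motivic t-structure restricts to the category $\DMone(S,\Q)$ of rational $1$-motives, on which pullbacks and $\ell$-adic realizations are t-exact.
\end{theorem*}

The motivic t-structure is defined by generators on the larger category of Ind-$1$-motives, so the issue is one of finiteness: the truncations of a $1$-motive must be shown to be $1$-motives. The introduction of \cite{PL1} suggests using the rigidity theorem to reach integral coefficients. Ruimy carried this out, first for $0$-motives \cite{Rui0} and then for $1$-motives.

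\begin{theorem*}(\cite[Main Theorem]{Rui})
Let $\Lambda$ be a localization of $\Z$. If $S$ is a noetherian $\Q$-scheme of finite dimension or a Dedekind scheme, the motivic t-structure restricts to $\DMone(S,\Lambda)$, compatibly with pullbacks and $\ell$-adic realizations.
\end{theorem*}

His proof combines the rational theorem with a description of the dualizable objects of the heart over a regular base. This description requires a calculus of fractions for Deligne $1$-motives with torsion, the integral theory over a field of \cite{BVK}, a purity computation with the functor $\omega^1$, and a good reduction criterion extending that of Haas \cite{Haa}. The criterion rests on extension theorems for abelian schemes, which account for the hypothesis on $S$.

We show that none of these four steps is needed. Let $M$ be a $1$-motive, and look at $X=\tau^{\leqslant0}M$ in the Verdier quotient of all motives by $1$-motives. Every prime acts invertibly on $X$ there, because subsheaves of constructible sheaves are constructible. On the other hand, the rational theorem shows that, up to isogeny, $M$ is a retract of a $1$-motive whose truncations are visibly $1$-motives. Hence some positive integer kills $X$ in the quotient. So $X$ vanishes in the quotient, which means that it is a $1$-motive.

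No result of \cite{Rui} is used below. The theorems of that paper on good reduction and on smooth $1$-motives are of independent interest, and we do not recover them. The text is organized as follows.

\subsection*{Rational motives and torsion motives}
We begin by stating the results on motives that we quote: the rational theorem, two finiteness properties of geometric motives, and rigidity. All of them are also inputs of \cite{Rui}.

\subsection*{Voevodsky \texorpdfstring{$1$}{1}-motives up to isogeny}
We then isolate the argument sketched above.
\begin{prop*}(Proposition~\ref{criterion})
Let $X$ be a motive whose reduction modulo each prime is constructible. If a positive multiple of $\id_X$ factors through a $1$-motive, then $X$ is a $1$-motive.
\end{prop*}
This is a variant of the method by which Ruimy and Tubach show that constructible motives are geometric \cite[Lemma~3.9]{RT}; see also \cite[Appendix~B]{CD}. Our contribution is the observation that it can be applied directly to truncations, and to the generators of the t-structure.

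\subsection*{Deligne \texorpdfstring{$1$}{1}-motives with torsion}
The first application is a new proof of the following part of \cite[Theorem~3.5]{Rui}. It uses Breen--Deligne resolutions in place of the integral decomposition of the motive of a curve.
\begin{theorem*}(Theorem~\ref{deligne})
The motive attached to a Deligne $1$-motive with torsion is a $1$-motive.
\end{theorem*}

\subsection*{The motivic t-structure on Ind-\texorpdfstring{$1$}{1}-motives}
Next we show that the degrees in which a $1$-motive lives can be read off from its rationalization and its reductions modulo primes (Proposition~\ref{degrees}). This formal step follows the method of \cite{Rui0} and \cite[Section~4]{Rui}.

\subsection*{The motivic t-structure on \texorpdfstring{$1$}{1}-motives}
The second application gives the theorem over schemes of finite type over $\Z$. A limit argument then removes every further assumption on the base.
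\begin{mainthm}(Corollary~\ref{main})
For every noetherian scheme $S$ of finite dimension and every localization $\Lambda$ of $\Z$, the motivic t-structure restricts to a bounded t-structure on $\DMone(S,\Lambda)$. All pullback functors and all $\ell$-adic realization functors are t-exact for it.
\end{mainthm}

\section*{Notations and conventions}

By a scheme we mean a \textbf{noetherian} scheme of \textbf{finite dimension}. Smooth and étale morphisms are separated of finite type, and $\Sm_S$ is the category of smooth $S$-schemes. We fix a subring $\Lambda$ of $\Q$. The letter $\ell$ always denotes a prime number.

We work with stable $\infty$-categories and write $\Hom$ for groups of homotopy classes of maps. Given an exact triangle $A\to B\to C$, we call $B$ an \emph{extension} of $C$ by $A$. Our t-structures are indexed cohomologically, and $M\leqslant0$ means that $M$ lies in degrees at most $0$. A set $\G$ of objects of a presentable stable $\infty$-category \emph{generates} a t-structure \cite[Proposition~1.4.4.11]{HA}. Its non-positive part is the closure of $\G$ under colimits and extensions, and $N\geqslant1$ if and only if $\Hom(P[m],N)=0$ for all $P\in\G$ and $m\geqslant0$.

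We write $\DM(S,\Lambda)$ for the category of étale motives over $S$, and
\[\Phi_S\colon \D((\Sm_S)_{\et},\Z)\to\DM(S,\Lambda),\qquad F\mapsto\Sigma^\infty L_{\mathbb{A}^1}(F\otimes\Lambda).\]
This functor commutes with colimits and with derived pullbacks. Sheaves on the small site $S_{\et}$ are viewed as sheaves on $\Sm_S$ through the change of sites, which is exact and commutes with pullbacks. For $f\colon Y\to S$ smooth we put $M_S(Y)=f_\sharp\Lambda_Y=\Phi_S(\Z[Y])$. A motive is \emph{geometric} if it lies in the thick subcategory generated by the Tate twists of these objects. The $M_S(Y)$ with $Y$ of relative dimension at most $1$ generate a thick subcategory $\DMone(S,\Lambda)$ and a localizing subcategory $\DMind(S,\Lambda)$. Their objects are the \emph{$1$-motives} and the \emph{Ind-$1$-motives}. Both classes are preserved by pullbacks, and by $e_\sharp=e_!$ for $e$ étale.

For a motive $M$, we denote by $M/\ell$ the cone of $\ell\cdot\id_M$, by $M_\Q$ the motive $M\otimes\Q$, and by $M_{\tors}$ the fiber of $M\to M_\Q$. Thus $M_{\tors}/\ell=M/\ell$. We regard $\DM(S,\Q)$ as the full subcategory of $\DM(S,\Lambda)$ on which $M\to M_\Q$ is invertible.

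A \emph{stratification} of $S$ is a finite chain of closed subsets going from $\emptyset$ to $S$. Its \emph{strata} $i\colon Z\to S$ are the successive differences, with their reduced structure. By the localization triangle, every motive $M$ is an iterated extension of the $i_!i^*M$.

\section{Rational motives and torsion motives}

This section recalls the definition of the motivic t-structure and the results that we take from the literature. It ends with two easy consequences of them.

\begin{definition}(\cite[Definitions~1.1 and~4.1]{Rui})\label{def}
A \emph{local system} on $S$ is a locally constant sheaf of finitely generated abelian groups on $S_{\et}$. A \emph{semi-abelian scheme} is an extension of an abelian scheme by a torus. A \emph{Deligne $1$-motive with torsion} is a complex $\MM=[L\to G]$ of sheaves on $\Sm_S$, with a local system $L$ in degree $0$ and a semi-abelian scheme $G$ in degree $1$.

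The \emph{motivic t-structure} on $\DMind(S,\Lambda)$ is generated by the $e_\sharp\Phi_U(\MM)$, where $e\colon U\to S$ is étale and $\MM$ is a Deligne $1$-motive with torsion over $U$.
\end{definition}

\begin{rem}
The definition presupposes that the generators are Ind-$1$-motives; this is proved in Theorem~\ref{deligne}. Since $\MM$ is an extension of $L$ by $G[-1]$, the same t-structure is generated by the smaller family
\[\G_S=\{\,e_\sharp\Phi_U(L),\ e_\sharp\Phi_U(G)[-1]\,\}.\]
When $\Lambda=\Q$ the torsion of $L$ plays no role, and we get the t-structure of \cite{PL1}.
\end{rem}

We write
\[\rho_\ell\colon\DMone(S,\Lambda)\to\D_{\mathrm{cons}}(S[1/\ell],\Lambda\otimes\Z_\ell)\]
for restriction to $S[1/\ell]$ followed by $\ell$-adic realization (\cite[Section~9]{Ayo}, \cite[Section~7.2]{CD}). It commutes with pullbacks and with rationalization. Its target carries the ordinary t-structure, which can be tested on geometric stalks.

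\begin{theorem}(Pepin Lehalleur)\label{rational}
Let $S$ be of finite type over $\Z$ and take $\Lambda=\Q$.
\begin{enumerate}
\item If $F$ is a local system or a semi-abelian scheme over $S$, then $\Phi_S(F)$ is a $1$-motive.
\item The motivic t-structure restricts to a bounded t-structure on $\DMone(S,\Q)$.
\item A $1$-motive lies in the heart if and only if, for some stratification of $S$, its restriction to each stratum $Z$ is a retract of $\Phi_Z(\MM)$ for a Deligne $1$-motive $\MM$ over $Z$.
\item The functors $\rho_\ell$, and pullbacks between schemes of finite type over $\Z$, are t-exact on $1$-motives.
\end{enumerate}
\end{theorem}

Assertion (1) is \cite[Proposition~2.15]{PL1}. The others are \cite[Theorem~4.1]{PL2} in its version for homological $1$-motives, together with the boundedness result of \cite{PL1} recalled in \cite[Section~3]{PL2}. Retracts appear in (3) because the category of Deligne $1$-motives is idempotent completed there. The hypotheses of these references hold, since schemes of finite type over $\Z$ are excellent and have resolution of singularities by alterations (see \cite[Section~2]{PL2}).

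\begin{theorem}(Cisinski--Déglise \cite{CD}; in this form \cite[Proposition~3.1, Theorem~3.5]{RT})\label{finiteness}
\begin{enumerate}
\item If $P$ is a geometric motive and $N$ is any motive, the following map is bijective:
\[r_{P,N}\colon\Hom(P,N)\otimes\Q\to\Hom(P,N_\Q)=\Hom(P_\Q,N_\Q).\]
\item Let the scheme $S$ be a cofiltered limit of schemes $S_i$ with affine transition maps, and let $P$ and $N$ be geometric motives over one of the $S_i$. Then
\[\Hom(P|_S,N|_S)=\colim_k\Hom(P|_{S_k},N|_{S_k}).\]
\end{enumerate}
\end{theorem}

Let $\T(S)$ be the category of \emph{torsion motives}, that is, of the $K\in\DM(S,\Lambda)$ with $K_\Q=0$. Let $j_\ell\colon S[1/\ell]\to S$ be the inclusion, and let $\D_{\ell^\infty}(S[1/\ell]_{\et})$ be the full subcategory of $\D(S[1/\ell]_{\et},\Z)$ of complexes whose cohomology sheaves are $\ell$-primary torsion.

\begin{theorem}(Rigidity: \cite{Ayo,CD}, \cite[Theorem~3.1]{Bac}; in this form \cite[Introduction]{Rui0})\label{rigidity}
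The following functor is an equivalence:
\[\prod_{\ell\notin\Lambda^\times}\D_{\ell^\infty}(S[1/\ell]_{\et})\to\T(S),\qquad (K_\ell)\mapsto\bigoplus_\ell (j_\ell)_!\Phi_{S[1/\ell]}(K_\ell).\]
\end{theorem}

We identify the two sides. The equivalence commutes with pullbacks, hence with their adjoints $f_\sharp$ for $f$ smooth and $i_*$ for $i$ a closed immersion. If $M$ is a $1$-motive and $\ell\notin\Lambda^\times$, then $\rho_\ell(M)/\ell=M/\ell$ by construction of $\rho_\ell$.

Rigidity gives $\T(S)$ an \emph{ordinary t-structure} $(\T^{\leqslant0},\T^{\geqslant0})$. Pullbacks are t-exact for it, and so is $f_!$ when $f$ is étale or an immersion. We call a torsion motive \emph{constructible} if only finitely many of the sheaves $\HH^i(K_\ell)$ are nonzero and all of them are constructible.

\begin{lemma}\label{torsion}
Let $S$ be a scheme.
\begin{enumerate}
\item A torsion motive $K$ lies in $\T^{\geqslant0}$ if and only if $K/\ell\in\T^{\geqslant-1}$ for all $\ell$.
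\item The ordinary t-structure is generated by the $M_S(U)/\ell$ with $U$ étale over $S$. Every torsion motive is an Ind-$1$-motive.
\item If $Y$ is smooth of relative dimension at most $d$ over $S$, then $M_S(Y)/\ell$ is constructible and lies in degrees $[-2d,0]$. Hence, for a $1$-motive $M$, the $M/\ell$ are constructible and lie in a finite range of degrees independent of $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the condition is clearly necessary. It is sufficient because $\HH^{i-1}(K/\ell)$ surjects onto the $\ell$-torsion of $\HH^i(K)$.

For (2), note that for $\ell\notin\Lambda^\times$ we have
\[\Hom((M_S(U)/\ell)[m],K)=\HH^{-m-1}(U[1/\ell],K/\ell).\]
These groups vanish for all $U$, $\ell$ and $m\geqslant0$ exactly when every $K/\ell$ lies in $\T^{\geqslant0}$. By (1), this means $K\in\T^{\geqslant1}$. This proves the first claim. The second follows since $K=\colim_n\tau^{\leqslant n}K$.

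For (3), we may assume that $f\colon Y\to S$ has pure relative dimension $d$ and that $\ell\notin\Lambda^\times$. By Poincaré duality, $M_S(Y)/\ell=f_\sharp(\Z/\ell)$ is the complex $Rf_!\mu_\ell^{\otimes d}[2d]$ on $S[1/\ell]$. The sheaves $R^qf_!\mu_\ell^{\otimes d}$ are constructible and vanish unless $0\leqslant q\leqslant2d$ \cite[Exposés~XVII and~XVIII]{SGA4}. The last claim follows because the motives that satisfy it form a thick subcategory.
\end{proof}

\begin{lemma}\label{vanishing}
Let $P$ be a geometric motive and $N$ a motive. If $\Hom(P_\Q,N_\Q)=0$ and $\Hom(P/\ell,N)=0$ for all $\ell$, then $\Hom(P,N)=0$. This applies in particular when $N\in\T^{\geqslant1}$ and $P/\ell\in\T^{\leqslant0}$ for all $\ell$.
\end{lemma}
\begin{proof}
The group $\Hom(P,N)$ is torsion by Theorem~\ref{finiteness}(1), and its $\ell$-torsion subgroup is a quotient of $\Hom(P/\ell,N)$.
\end{proof}

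\section{Voevodsky \texorpdfstring{$1$}{1}-motives up to isogeny}

We now prove the criterion on which the paper rests, and then two lemmas that will serve to check its hypothesis. The motivic t-structure is not used in this section.

\begin{proposition}\label{criterion}
Let $X\in\DM(S,\Lambda)$ be such that $X/\ell$ is constructible for all $\ell$. If $n\cdot\id_X$ factors through a $1$-motive for some integer $n\geqslant1$, then $X$ is a $1$-motive.
\end{proposition}
\begin{proof}
Consider the Verdier quotient of $\DM(S,\Lambda)$ by $\DMone(S,\Lambda)$. By Lemma~\ref{constructible} below, each $X/\ell$ is a $1$-motive, so each $\ell\cdot\id_X$ is invertible in the quotient. Thus $n\cdot\id_X$ is both invertible and zero there, and the image of $X$ vanishes. Since $\DMone(S,\Lambda)$ is thick, it is the kernel of the quotient functor.
\end{proof}

The next two lemmas are well known. Compare \cite[Proposition~1.17]{PL1} for the first; the second is the \emph{méthode de la trace} of \cite[Exposé~IX, \S5]{SGA4}.

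\begin{lemma}\label{immersion}
If $i\colon Z\to S$ is an immersion, then $i_!$ preserves $1$-motives.
\end{lemma}
\begin{proof}
Open immersions are étale, so we may assume that $i$ is closed. Let $Y$ be smooth of relative dimension at most $1$ over $Z$. Call $Y$ \emph{liftable} if $Y=Y'\times_SZ$ with $Y'$ smooth of relative dimension at most $1$ over $S$. In that case $i_!M_Z(Y)$ is a $1$-motive, since by localization it is the cone of $M_S(Y'\setminus Y)\to M_S(Y')$.

In general $Y$ has a finite cover by liftable open subschemes: lift the equations of a local standard smooth presentation and invert the Jacobian minor. Open subschemes of liftable schemes are liftable. We conclude by Mayer--Vietoris and induction on the size of the cover.
\end{proof}

\begin{lemma}\label{constructible}
Every constructible torsion motive is a $1$-motive.
\end{lemma}
\begin{proof}
Such a motive is an iterated extension of shifts of objects $i_!F$, where $i\colon Z\to S$ is an immersion, $Z$ is connected, $\ell\notin\Lambda^\times$ is invertible on $Z$, and $F$ is a locally constant sheaf of finite $\F_\ell$-vector spaces. By Lemma~\ref{immersion}, it suffices to show that $F$ is a $1$-motive over $Z$.

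Let $\pi\colon Z'\to Z$ be the finite étale cover defined by a Sylow $\ell$-subgroup of the monodromy group of $F$. Its degree is prime to $\ell$, so the trace makes $F$ a retract of $\pi_*\pi^*F=\pi_\sharp\pi^*F$. An $\ell$-group acts unipotently on a finite $\F_\ell$-vector space, so $\pi^*F$ is an iterated extension of copies of $\F_\ell$. Therefore $\pi_\sharp\pi^*F$ is an iterated extension of copies of the $1$-motive $M_Z(Z')/\ell$.
\end{proof}

The factorization required by Proposition~\ref{criterion} will be obtained by clearing denominators, first in extension classes and then in retractions.

\begin{lemma}\label{lifting}
Let $X'\to X\to X''$ be an exact triangle in $\DM(S,\Q)$. Suppose that $X'$ and $X''$ are retracts of $P'_\Q$ and $P''_\Q$, with $P',P''\in\DMone(S,\Lambda)$. Then $X$ is a retract of $P_\Q$ for some extension $P$ of $P''$ by $P'$.

In particular, every object of $\DMone(S,\Q)$ is a retract of $P_\Q$ for some $P\in\DMone(S,\Lambda)$.
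\end{lemma}
\begin{proof}
Write $P'_\Q=X'\oplus V'$ and $P''_\Q=X''\oplus V''$, and let $\delta\colon X''\to X'[1]$ be the boundary map. The fiber of $\delta\oplus0\colon P''_\Q\to P'_\Q[1]$ is $X\oplus V'\oplus V''$. Multiplying this map by a positive integer does not change its fiber. By Theorem~\ref{finiteness}(1), some such multiple is the rationalization of a map $P''\to P'[1]$. We take for $P$ the fiber of the latter.

It follows that the retracts of the objects $P_\Q$, for $P\in\DMone(S,\Lambda)$, form a thick subcategory. This subcategory contains the generators of $\DMone(S,\Q)$.
\end{proof}

\begin{lemma}\label{denominators}
Let $X$ be a motive and $P$ a geometric motive such that $X_\Q$ is a retract of $P_\Q$. Assume that $r_{X,X}$ and $r_{X,P}$ are bijective, as is the case if $X$ is geometric. Then $n\cdot\id_X$ factors through $P$ for some $n\geqslant1$.
\end{lemma}
\begin{proof}
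Since $r_{X,P}$ and $r_{P,X}$ are surjective, there are maps $a\colon X\to P$ and $b\colon P\to X$ such that $(ba)_\Q$ is multiplication by an integer $m\geqslant1$. Since $r_{X,X}$ is injective, $ba-m\cdot\id_X$ is killed by an integer $m'\geqslant1$. Then $mm'\cdot\id_X=(m'b)a$.
\end{proof}

\section{Deligne \texorpdfstring{$1$}{1}-motives with torsion}

Our first use of Proposition~\ref{criterion} is to show that the generators in Definition~\ref{def} are $1$-motives.

\begin{theorem}\label{deligne}
Let $\MM$ be a Deligne $1$-motive with torsion over a scheme $S$.
\begin{enumerate}
\item For every $\ell$, the torsion motive $\Phi_S(\MM)/\ell$ is constructible and lies in degrees $[-1,0]$.
\item The motive $\Phi_S(\MM)$ is a $1$-motive.
\end{enumerate}
\end{theorem}
\begin{proof}
Both assertions are stable under extensions, so we may assume that $\MM=L$ or $\MM=G[-1]$.

For (1), we may assume that $\ell\notin\Lambda^\times$ and, by rigidity, that $\ell$ is invertible on $S$. The cone of $\ell$ on $L$ has finite locally constant cohomology sheaves, in degrees $-1$ and $0$. Multiplication by $\ell$ on $G$ is étale and surjective with finite kernel $G[\ell]$, so the cone of $\ell$ on $G[-1]$ is the finite locally constant sheaf $G[\ell]$ in degree $0$.

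For (2), let $F$ be $L$ or $G$ and put $X=\Phi_S(F)$. The scheme $S$ is a cofiltered limit, with affine transition maps, of schemes of finite type over $\Z$ \cite[Tag~01ZA]{Stacks}. By parts (2) and (3) of Lemma~\ref{resolution} below, we may assume that $S$ is itself of finite type over $\Z$. Theorem~\ref{rational}(1) and Lemma~\ref{lifting} then show that $X_\Q$ is a retract of $P_\Q$ for some $1$-motive $P$. By (1), Proposition~\ref{criterion} and Lemma~\ref{denominators}, it remains to see that $r_{X,N}$ is bijective for $N=X$ and $N=P$.

In both cases the $N/\ell$ are bounded below uniformly in $\ell$, by (1) and Lemma~\ref{torsion}(3). So $N_{\tors}$ is bounded below by Lemma~\ref{torsion}(1). In view of the exact sequence
\[\Hom(X,N_{\tors})\to\Hom(X,N)\to\Hom(X,N_\Q)\to\Hom(X,N_{\tors}[1]),\]
it suffices to show that $\Hom(X,K)$ is a torsion group for all $k\geqslant0$ and $K\in\T^{\geqslant-k}$.

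Take the resolution $\Z[Y_\bullet]$ of $F$ given by Lemma~\ref{resolution}(1). Its subcomplex $\Z[Y_k]\to\dots\to\Z[Y_0]$ yields an exact triangle
\[X'\to X\to X''\]
in which $X'$ is geometric and $X''$ is built by extensions and colimits from the $M_S(Y_m)[m]$ with $m>k$. By Lemmas~\ref{torsion}(3) and~\ref{vanishing}, we have $\Hom(M_S(Y)[m],K)=0$ for all $Y\in\Sm_S$ and all $m>k$. Hence $\Hom(X'',K)=0$. So $\Hom(X,K)$ embeds in $\Hom(X',K)$, which is torsion by Theorem~\ref{finiteness}(1).
\end{proof}

The argument for the second part of the next lemma is due to Tubach (see the proof of \cite[Proposition~2.5]{Rui}).

\begin{lemma}\label{resolution}
Let $F$ be a local system or a semi-abelian scheme over $S$.
\begin{enumerate}
\item There is an exact sequence of sheaves $\dots\to\Z[Y_1]\to\Z[Y_0]\to F\to0$ with $Y_m\in\Sm_S$.
\item For every morphism $f\colon T\to S$, we have $f^*\Phi_S(F)\simeq\Phi_T(F_T)$.
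\item If $S$ is a cofiltered limit of schemes $S_i$ with affine transition maps, then $F$ is the base change of a local system or a semi-abelian scheme over some $S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\Z[Y]\oplus\Z[Y']=\Z[Y\sqcup Y']$. Suppose first that $F$ is a local system. Constructible sheaves of $\Z$-modules are the noetherian objects of the category of abelian sheaves on $S_{\et}$ \cite[Exposé~IX, \S2]{SGA4}. They include $F$ and the generators $\Z[U]$ of this category, which gives (1). Assertion (2) holds because the change of sites commutes with pullbacks.

Suppose now that $F=G$ is semi-abelian. The Breen--Deligne theorem \cite[Theorem~4.5]{Sch} provides a left resolution of any abelian group $A$, functorial in $A$, each term of which is a finite direct sum of groups $\Z[A^r]$. Applying it to the sections of $G$ and sheafifying gives (1). The derived pullback of a bounded above complex of sheaves $\Z[Y]$ is computed termwise, and sends $\Z[Y]$ to $\Z[Y_T]$. It therefore takes the Breen--Deligne resolution of $G$ to that of $G_T$, which gives (2).

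Assertion (3) is the usual spreading out \cite[\S\S8, 9 and~17.7]{EGA}. A local system or a torus is given by an étale cover of finite type and a locally constant cocycle, which takes finitely many values. An abelian scheme, and an extension of it by a torus, are given by finitely many schemes and morphisms of finite presentation, and their defining properties hold at some finite stage.
\end{proof}

\section{The motivic t-structure on Ind-\texorpdfstring{$1$}{1}-motives}

By Theorem~\ref{deligne}, the objects of $\G_S$ are $1$-motives, so the motivic t-structure is defined for every $S$ and $\Lambda$. We now compare it with its rational version and with the ordinary t-structure on torsion motives. Inequalities on $M_\Q$ refer to the motivic t-structure of $\DMind(S,\Q)$.

\begin{proposition}\label{degrees}
Let $M$ be a $1$-motive over a scheme $S$.
\begin{enumerate}
\item We have $M\leqslant0$ if and only if $M_\Q\leqslant0$ and $M/\ell\in\T^{\leqslant0}$ for all $\ell$.
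\item We have $M\geqslant0$ if and only if $M_\Q\geqslant0$ and $M/\ell\in\T^{\geqslant-1}$ for all $\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
The conditions are necessary by Lemma~\ref{exactness} below. Assume those of (1) and let $N\geqslant1$ be an Ind-$1$-motive. By the same lemma, $\Hom(M_\Q,N_\Q)=0$ and $\Hom(M/\ell,N)=0$. Lemma~\ref{vanishing} gives $\Hom(M,N)=0$, so $M\leqslant0$.

Assume those of (2). Then $M_{\tors}\geqslant0$ by Lemmas~\ref{torsion}(1) and~\ref{exactness}. The motive $M_\Q$ is non-negative in $\DMind(S,\Lambda)$ too, because $\Hom(P[m],M_\Q)=\Hom(P_\Q[m],M_\Q)$ for $P\in\G_S$. Being an extension of $M_\Q$ by $M_{\tors}$, the motive $M$ is non-negative.
\end{proof}

\begin{lemma}(Compare with \cite[Lemma~4.9]{Rui} and \cite[Lemma~1.1.5]{Rui0}.)\label{exactness}
The inclusion $\T(S)\to\DMind(S,\Lambda)$ and the rationalization $\DMind(S,\Lambda)\to\DMind(S,\Q)$ are t-exact.
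\end{lemma}
\begin{proof}
Both functors preserve colimits. The first sends the generators $M_S(U)/\ell$ of Lemma~\ref{torsion}(2) to non-positive objects, since $M_S(U)\in\G_S$. The second sends $\G_S$ onto its rational analogue. Hence both are right t-exact.

Let $P\in\G_S$ and $m\geqslant0$. By Theorem~\ref{deligne}, $P$ is geometric and $P/\ell\in\T^{\leqslant0}$ for all $\ell$. If $K\in\T^{\geqslant1}$, then $\Hom(P[m],K)=0$ by Lemma~\ref{vanishing}. If $N\geqslant1$, then $\Hom(P_\Q[m],N_\Q)=\Hom(P[m],N)\otimes\Q=0$. Hence both functors are left t-exact.
\end{proof}

\section{The motivic t-structure on \texorpdfstring{$1$}{1}-motives}

We can now apply Proposition~\ref{criterion} to the truncations of a $1$-motive. We do so over schemes of finite type over $\Z$, where Theorem~\ref{rational} is available, and then pass to the limit.

\begin{theorem}\label{finitetype}
Let $S$ be of finite type over $\Z$. The motivic t-structure restricts to a bounded t-structure on $\DMone(S,\Lambda)$. The functors $\rho_\ell$, and pullbacks between schemes of finite type over $\Z$, are t-exact for it.
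\end{theorem}
\begin{proof}
Let $M$ be a $1$-motive and let $X=\tau^{\leqslant0}M$, computed in $\DMind(S,\Lambda)$. The first two steps check the two hypotheses of Proposition~\ref{criterion} for $X$.

\medskip\noindent
\emph{Step 1: each $X/\ell$ is constructible.}
Consider the exact triangle of torsion motives
\[X/\ell\to M/\ell\to(\tau^{\geqslant1}M)/\ell.\]
By Lemma~\ref{exactness}, its first term lies in $\T^{\leqslant0}$ and its last term in $\T^{\geqslant0}$. Hence $\HH^i(X/\ell)\to\HH^i(M/\ell)$ is injective for all $i$. Now $M/\ell$ is constructible by Lemma~\ref{torsion}(3), and on a noetherian scheme a subsheaf of a constructible sheaf is constructible \cite[Tag~09BH]{Stacks}.

\medskip\noindent
\emph{Step 2: a positive multiple of $\id_X$ factors through a $1$-motive.}
Call a motive \emph{basic} if it has the form $B=i_!\Phi_Z(\MM)$, where $i\colon Z\to S$ is a stratum of some stratification and $\MM$ is a Deligne $1$-motive over $Z$. By Theorem~\ref{deligne} and Lemma~\ref{immersion}, $B$ is a $1$-motive and each $B/\ell$ lies in degrees $[-1,0]$. By Theorem~\ref{rational}(3), $B_\Q$ lies in the heart. Proposition~\ref{degrees} then shows that $B$ lies in the heart.

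By parts (2) and (3) of Theorem~\ref{rational} and localization, $\tau^{\leqslant0}(M_\Q)$ is a finite iterated extension of retracts of objects $B_\Q[m]$, with $B$ basic and $m\geqslant0$. By repeated use of Lemma~\ref{lifting}, it is a retract of $N'_\Q$, where $N'$ is an iterated extension of the corresponding $B[m]$. In particular $N'$ is a $1$-motive and $N'\leqslant0$. The same argument with $m<0$ shows that $\tau^{\geqslant1}(M_\Q)$ is a retract of $N''_\Q$ for some $1$-motive $N''\geqslant1$.

One more application of Lemma~\ref{lifting} gives an exact triangle
\[N'\to N\to N''\]
of $1$-motives such that $M_\Q$ is a retract of $N_\Q$. As $N'\leqslant0$ and $N''\geqslant1$, we have $\tau^{\leqslant0}N=N'$. By Lemma~\ref{denominators}, $n\cdot\id_M$ factors through $N$ for some $n\geqslant1$. Applying the additive functor $\tau^{\leqslant0}$, we see that $n\cdot\id_X$ factors through the $1$-motive $N'$.

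\medskip\noindent
\emph{Step 3: conclusion.}
By Proposition~\ref{criterion}, $X$ is a $1$-motive. So is the cone $\tau^{\geqslant1}M$ of $X\to M$, and the t-structure restricts to $1$-motives. It is bounded by Proposition~\ref{degrees}, Theorem~\ref{rational}(2) and Lemma~\ref{torsion}(3). Pullbacks are t-exact on rational $1$-motives by Theorem~\ref{rational}(4), and they are t-exact on torsion motives. So they preserve the conditions of Proposition~\ref{degrees}.

It remains to show that if $M$ lies in the heart, then each geometric stalk $C$ of $\rho_\ell(M)$ is concentrated in degree $0$. This holds for $C\otimes\Q$ by Theorem~\ref{rational}(4), which settles the case $\ell\in\Lambda^\times$. Otherwise $C$ is a perfect complex of $\Z_\ell$-modules, so $\HH^i(C)$ is a finite $\ell$-group for $i\neq0$. Moreover $C/\ell$ is a stalk of $M/\ell$ and lies in degrees $[-1,0]$. For $i>0$, the group $\HH^i(C)/\ell$ embeds in $\HH^i(C/\ell)=0$. For $i<0$, the $\ell$-torsion of $\HH^i(C)$ is a quotient of $\HH^{i-1}(C/\ell)=0$. In both cases $\HH^i(C)=0$.
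\end{proof}

\begin{corollary}\label{main}
For every scheme $S$, the motivic t-structure restricts to a bounded t-structure on $\DMone(S,\Lambda)$. For every morphism of schemes $f\colon T\to S$ and every prime $\ell$, the functors
\[f^*\colon\DMone(S,\Lambda)\to\DMone(T,\Lambda),\qquad\rho_\ell\colon\DMone(S,\Lambda)\to\D_{\mathrm{cons}}(S[1/\ell],\Lambda\otimes\Z_\ell)\]
are t-exact.
\end{corollary}
\begin{proof}
Write $S$ as a cofiltered limit of schemes $S_i$ of finite type over $\Z$ with affine transition maps \cite[Tag~01ZA]{Stacks}, and let $p_i\colon S\to S_i$ be the projections.

Every $1$-motive over $S$ is the pullback of a $1$-motive over some $S_i$. Indeed, maps and idempotents descend by Theorem~\ref{finiteness}(2), so these pullbacks form a thick subcategory. It contains the generators $M_S(Y)$: the scheme $Y$ descends to a smooth $S_i$-scheme \cite[\S8 and~17.7.8]{EGA}, from which we may discard the components of relative dimension greater than $1$. Similarly, by Lemma~\ref{resolution} and base change for $e_\sharp$, pullbacks preserve the generating families, and every object of $\G_S$ comes from some $\G_{S_i}$.

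We claim that $p_i^*\colon\DMone(S_i,\Lambda)\to\DMind(S,\Lambda)$ is t-exact. It is right t-exact because pullback preserves colimits and generators. Let $N\geqslant1$ be a $1$-motive over $S_i$, let $P\in\G_S$ and let $m\geqslant0$. Write $P=p_j^*P_j$ with $P_j\in\G_{S_j}$. By Theorem~\ref{finiteness}(2),
\[\Hom(P[m],p_i^*N)=\colim_k\Hom(P_j|_{S_k}[m],N|_{S_k}).\]
Each term vanishes, since $P_j|_{S_k}\in\G_{S_k}$ and $N|_{S_k}\geqslant1$ by Theorem~\ref{finitetype}. This proves the claim.

The truncations of a $1$-motive $M=p_i^*M_i$ are therefore the pullbacks of those of $M_i$. So they are $1$-motives, and $M$ is bounded. If $M$ lies in the heart, we may replace $M_i$ by $\tau^{\geqslant0}\tau^{\leqslant0}M_i$ and assume that it lies in the heart too. Then $\rho_\ell(M)=p_i^*\rho_\ell(M_i)$ is concentrated in degree $0$ by Theorem~\ref{finitetype}.

Finally, write $T$ in the same way as a limit of schemes $T_j$ with projections $q_j$. Since $S_i$ is of finite presentation over $\Z$, we have $p_if=gq_j$ for some $j$ and some $g\colon T_j\to S_i$. Then $f^*M=q_j^*g^*M_i$ lies in the heart, by Theorem~\ref{finitetype} and the claim applied to $T$. Thus $\rho_\ell$ and $f^*$ preserve hearts. As the t-structure is bounded, they are t-exact.
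\end{proof}

\end{document}
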